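\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Intersection probabilities for hyperbolic flats]{Intersection probabilities for hyperbolic flats: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $d$-dimensional hyperbolic space of curvature $K<0$, take a uniform random $q$-flat $\bL$ through a point $o$ and an independent $(d-q+\gamma)$-flat $\bE$, uniform among those that meet a given ball around $o$. S\"onmez, Spanos and Th\"ale computed the probability that the two flats meet and the law of their intersection, and they found a phase transition governed by $-Kd$. We give a short proof of these results, including all constants. It shows that the intersection probability equals $\PP(X>Y\sinh(\sqrt{-K}\,T))$, where $T$ is the distance from $o$ to $\bE$ and $X$, $Y$ are independent chi variables with $\gamma+1$ and $d-q$ degrees of freedom. The three phases then follow from the law of large numbers for $Y^2$. Neither a Blaschke--Petkantschin formula nor Laplace's method is needed.
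\end{abstract}

\maketitle

\section{Introduction}

Questions about the intersection of random subspaces are among the oldest in geometric probability, and they are usually answered with the transformation formulas of integral geometry, see \cite{s,sw}. Dare, Kiderlen and Th\"ale \cite{dkt} treated in this way the intersection of a random linear subspace $\bL$ of $\RR^d$ with an independent random affine subspace $\bE$ that meets a ball around the origin. For this purpose they proved a new formula of Blaschke--Petkantschin type.

S\"onmez, Spanos and Th\"ale \cite{sst} studied the same problem in a space of constant curvature $K<0$, where $\bE$ and $\bL$ may miss each other. They expressed the intersection probability as a double integral and found the law of the distance from the origin to $\bE\cap\bL$. They also showed that, as $d\to\infty$, the probability tends to $1$, to $0$ or to an explicit number in between, according as $-Kd$ tends to $0$, to $\infty$ or to a positive constant. Their proof has three stages. First, extending \cite{bht}, they compute the Riemannian metric, the Hausdorff measures and the invariant measure on flats in the Beltrami--Klein model. Second, they apply \cite[Theorem 4.1]{dkt}, which rests on moment formulas for subspace determinants. Third, they analyse the double integral and its prefactor in each regime, using Stirling's formula and Laplace's method.

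The present paper replaces all three stages. Conditionally on $\bE$, the only relevant feature of $\bL$ is a single angle, and the cotangent of this angle is distributed as a ratio $X/Y$ of two independent chi variables. This gives
\begin{equation}\label{eq:key}
\PP(\bE\cap\bL\neq\varnothing)=\PP\big(X>Y\sinh(\sqrt{-K}\,T)\big),
\end{equation}
where $T$ is the distance from the origin to $\bE$. The double integral of \cite{sst} turns out to be the distribution function of a quotient of two independent random variables. The phase transition does not require that integral at all. The law of $X$ does not depend on $d$ and $Y$ is close to $\sqrt d$, so the three phases can be read off from \eqref{eq:key}. Besides the definitions, we use only the basic properties of the Beltrami--Klein model and of Gaussian vectors listed in Section \ref{sec:prelim}.

The geometric step has a Euclidean precedent. Baci, Bonnet and Th\"ale \cite[Lemma 3.1]{bbt} determined the law of the norm of the point in which a fixed affine subspace meets a random linear subspace of complementary dimension. They did so by passing to the linear hull of the affine subspace. Lemma \ref{lem:euclid} below is their reduction, carried out for intersections of any dimension and combined with the classical beta law for the squared length of a random projection. The contribution of this paper is the identity \eqref{eq:key} and the observation that this one lemma yields all the main results of \cite{sst}. The statements in Section \ref{sec:results} are due to the authors of \cite{sst}.

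Section \ref{sec:prelim} fixes the notation and Section \ref{sec:results} states the results. The identity \eqref{eq:key} is proved in Section \ref{sec:identity}. Sections \ref{sec:prob}--\ref{sec:flat} derive the exact formulas and the Euclidean limit. Section \ref{sec:phases}, which can be read directly after Section \ref{sec:identity}, treats the phase transition.

\section{Preliminaries}\label{sec:prelim}

Let $d\geq2$ and $K<0$, and put $k:=\sqrt{-K}$. We write $\MM_K^d$ for the $d$-dimensional hyperbolic space of curvature $K$, $d_K$ for its distance and $o$ for a fixed origin. The distance from $o$ to the empty set is $+\infty$. A $j$-flat is a complete totally geodesic submanifold of dimension $j$. Further, $\omega_n:=2\pi^{n/2}/\Gamma(n/2)$ and
\[
R(t)=R_K(t):=\frac{\tanh(kt)}{k}\quad(t\geq0),\qquad R(\infty):=\frac1k .
\]

We work in the Beltrami--Klein model, see \cite[Section 6.1]{r} for $K=-1$; other curvatures are obtained by scaling. Here $\MM_K^d$ is the open ball of radius $1/k$ in $\RR^d$ with centre $o$. The flats are the non-empty intersections of this ball with affine subspaces, the isometries fixing $o$ are the orthogonal maps, and
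\begin{equation}\label{eq:klein}
\|x\|=R(d_K(o,x)),\qquad x\in\MM_K^d.
\end{equation}
In particular, the invariant probability measure $\nu_{j,K}$ on the set $G_K(d,j)$ of $j$-flats through $o$ is the law of the trace of a uniform random $j$-dimensional linear subspace of $\RR^d$.

The isometry invariant measure on the flats of codimension $m$, normalized as in \cite{sst} (see also \cite[Equation (17.41)]{s}), is defined by
\[
\mu_{d-m,K}(\,\cdot\,)=\int_{G_K(d,m)}\int_M\mathbf 1\{E(M,x)\in\cdot\,\}\cosh^{d-m}(k\,d_K(o,x))\,\dd x\,\nu_{m,K}(\dd M).
\]
Here $\dd x$ is the hyperbolic volume element of $M$, and $E(M,x)$ is the $(d-m)$-flat orthogonal to $M$ at $x$. The point of $E(M,x)$ nearest to $o$ is $x$. Hence, by polar coordinates in $M$, the flats within distance $u$ of $o$ have measure
\begin{equation}\label{eq:C}
C_K(d,d-m,u)=\omega_m\int_0^u\cosh^{d-m}(kt)\Big(\frac{\sinh(kt)}{k}\Big)^{m-1}\dd t .
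\end{equation}
The same definitions apply to $\MM_0^d=\RR^d$, with $\sinh(kt)/k$ and $R(t)$ read as $t$.

Finally, a chi variable with $n$ degrees of freedom is the norm of a standard Gaussian vector in $\RR^n$. Its density is
\begin{equation}\label{eq:chi}
\omega_n(2\pi)^{-n/2}x^{n-1}e^{-x^2/2},\qquad x>0.
\end{equation}
If $X$ and $Y$ are independent chi variables with $a$ and $b$ degrees of freedom, then $X^2/(X^2+Y^2)$ has the beta distribution with parameters $a/2$ and $b/2$. Equivalently, $X/\sqrt{X^2+Y^2}$ has density
\begin{equation}\label{eq:beta}
\frac{\omega_a\omega_b}{\omega_{a+b}}\,z^{a-1}(1-z^2)^{\frac b2-1},\qquad 0<z<1.
\end{equation}

\section{Main results}\label{sec:results}

Let $q\in\{1,\ldots,d-1\}$, $\gamma\in\{0,\ldots,q-1\}$ and $u>0$. We consider two independent random flats:
\begin{itemize}
\item a $q$-flat $\bL$ through $o$ with law $\nu_{q,K}$;
\item a $(d-q+\gamma)$-flat $\bE$ whose law is the normalized restriction of $\mu_{d-q+\gamma,K}$ to the flats within distance $u$ of $o$.
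\end{itemize}
We abbreviate
\[
m:=q-\gamma,\qquad T:=d_K(o,\bE),\qquad \Delta:=d_K(o,\bE\cap\bL),
\]
and denote the law of $\Delta$ on $[0,\infty]$ by $\mathcal L(K)$. The statements below carry the same numbers as in \cite{sst}. The first one is the exact formula.

\begin{theorem}\label{thm:prob}
Let $K<0$. Then $\PP(\bE\cap\bL\neq\varnothing)=\int_0^{1/\sqrt{-K}}h(r)\,\dd r$, where, for $r>0$,
\[
h(r):=\frac{D(d,q,\gamma)\,\omega_{d-\gamma}}{C_K(d,d-q+\gamma,u)}\;r^{q-\gamma-1}\int_0^{\min\{1,R(u)/r\}}\frac{z^q(1-z^2)^{\frac{d-q}{2}-1}}{(1+Kr^2z^2)^{\frac{d+1}{2}}}\,\dd z
\]
and
\[
D(d,q,\gamma):=\frac{\omega_{\gamma+1}\omega_{q-\gamma}\omega_{d-q}}{\omega_{d-q+\gamma+1}\omega_{d-\gamma}}.
\]
\end{theorem}

In all limits the parameters $q$, $\gamma$ and $u$ are kept fixed.

\begin{corollary}\label{cor:dim}
If $K<0$ is fixed, then $\PP(\bE\cap\bL\neq\varnothing)\to0$ as $d\to\infty$.
\end{corollary}

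The law of $\bE\cap\bL$ is invariant under orthogonal maps, and these act transitively on the $\gamma$-flats at a given distance from $o$. It is therefore determined by $\mathcal L(K)$, which is described next.

\begin{theorem}\label{thm:density}
For $K<0$ the law $\mathcal L(K)$ consists of an atom of mass $\PP(\bE\cap\bL=\varnothing)>0$ at $+\infty$ and an absolutely continuous part on $(0,\infty)$ with density
\[
f(\delta)=\frac{h(R(\delta))}{\cosh^2(\sqrt{-K}\,\delta)}.
\]
\end{theorem}

\begin{remark}\label{rem:scaling}
The law of $\sqrt{-K}\,\Delta$, and with it the intersection probability, depends on $K$ and $u$ only through $\sqrt{-K}\,u$.
\end{remark}

\begin{corollary}\label{cor:moments}
For $K<0$ the moment $\mathbb E[\Delta^\alpha]$ is finite exactly when $\gamma-q<\alpha\leq0$. The conditional moment $\mathbb E[\Delta^\alpha\mid\Delta<\infty]$ is finite for all $\alpha>0$.
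\end{corollary}

In fixed dimension, the Euclidean model is the limit of the hyperbolic ones.

\begin{theorem}\label{thm:flat}
As $K\uparrow0$, the laws $\mathcal L(K)$ converge weakly to $\mathcal L(0)$, and $\PP(\bE\cap\bL\neq\varnothing)\to1$.
\end{theorem}

The last result is the phase transition, in which curvature and dimension vary together.

\begin{theorem}\label{thm:phases}
Let $K=K(d)<0$ and let $d\to\infty$.
\begin{itemize}
\item[(i)] If $-Kd\to0$, then $\PP(\bE\cap\bL\neq\varnothing)\to1$.
\item[(ii)] If $-Kd\to\infty$, then $\PP(\bE\cap\bL\neq\varnothing)\to0$.
\item[(iii)] If $-Kd\to\kappa\in(0,\infty)$, then $\PP(\bE\cap\bL\neq\varnothing)$ converges to
\[
\rho:=\frac{\omega_{\gamma+1}(2\pi)^{-\frac{\gamma+1}2}u^{q+1}\kappa^{\frac{\gamma+1}2}}{\int_0^ue^{\kappa s^2/2}s^{q-\gamma-1}\,\dd s}\int_0^1r^{q-\gamma-1}\int_0^{1/r}v^qe^{-\frac12u^2\kappa v^2(1-r^2)}\,\dd v\,\dd r,
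\]
and $0<\rho<1$.
\end{itemize}
\end{theorem}

\section{The intersection in the Beltrami--Klein model}\label{sec:identity}

By \eqref{eq:C} we have $\PP(T\leq t)=C_K(d,d-m,t)/C_K(d,d-m,u)$ for $t\leq u$. Thus $T$ has density
\begin{equation}\label{eq:g}
g_K(t)=\frac{\omega_m}{C_K(d,d-m,u)}\cosh^{d-m}(kt)\Big(\frac{\sinh(kt)}{k}\Big)^{m-1},\qquad0<t<u.
\end{equation}
From now on, $X$ and $Y$ are chi variables with $\gamma+1$ and $d-q$ degrees of freedom such that $X$, $Y$ and $T$ are independent, and
\[
Z:=\frac{X}{\sqrt{X^2+Y^2}}.
\]
We begin with a Euclidean statement. Its case $\gamma=0$ is \cite[Lemma 3.1]{bbt}.

\begin{lemma}\label{lem:euclid}
Let $F\subset\RR^d$ be a fixed affine subspace of dimension $d-q+\gamma$ with $s:=d_0(o,F)>0$, and let $L$ be a uniform random $q$-dimensional linear subspace. Then $d_0(o,F\cap L)$ has the same law as $s/Z$.
\end{lemma}

\begin{proof}
Let $W$ be the linear hull of $F$, so that $\dim W=(\gamma+1)+(d-q)$. As $F$ is a hyperplane of $W$, there is a unit vector $e\in W$ with $F=\{y\in W:\langle y,e\rangle=s\}$.

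A matrix with independent standard Gaussian entries has full rank almost surely, and its kernel is uniformly distributed by orthogonal invariance. Realize $L$ as the kernel of such a matrix with $d-q$ rows. Its restriction to $W$, written in an orthonormal basis of $W$, is again such a matrix. Hence $V:=L\cap W$ is a uniform $(\gamma+1)$-dimensional subspace of $W$. With $P_V$ the orthogonal projection onto $V$,
\[
F\cap L=\{y\in V:\langle y,P_Ve\rangle=s\},\qquad\text{so}\qquad d_0(o,F\cap L)=\frac{s}{\|P_Ve\|}.
\]
By invariance, the law of $\|P_Ve\|$ is unchanged if we fix $V$ and instead take $e$ uniform on the unit sphere of $W$. Choose $e=G/\|G\|$ with $G$ standard Gaussian in $W$. The components of $G$ in $V$ and in $W\cap V^\perp$ are independent standard Gaussian vectors of dimensions $\gamma+1$ and $d-q$. Therefore $\|P_VG\|/\|G\|$ has the law of $Z$.
\end{proof}

\begin{proposition}\label{prop:key}
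Let $K<0$. For every $\delta\in(0,\infty]$,
\begin{equation}\label{eq:law}
\PP(\Delta<\delta)=\PP\big(R(T)/Z<R(\delta)\big).
\end{equation}
In particular, \eqref{eq:key} holds.
\end{proposition}

\begin{proof}
Let $F$ and $L$ be the affine hulls of $\bE$ and $\bL$ in $\RR^d$. By \eqref{eq:klein} we have $d_0(o,F)=R(T)$, and $\Delta<\delta$ holds if and only if $d_0(o,F\cap L)<R(\delta)$. Since $T>0$ almost surely, conditioning on $\bE$ and applying Lemma \ref{lem:euclid} gives \eqref{eq:law}. For $\delta=\infty$ the event on the right-hand side is $\{\tanh(kT)<Z\}=\{Y\sinh(kT)<X\}$.
\end{proof}

\begin{remark}
In the proof of Lemma \ref{lem:euclid}, $\|P_Ve\|$ is the cosine of the angle between $V$ and the perpendicular from $o$ to the flat. So \eqref{eq:key} expresses a classical fact: the flats meet precisely when this angle is smaller than Lobachevsky's angle of parallelism $\arccos\tanh(kT)$.
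\end{remark}

\section{The intersection probability}\label{sec:prob}

In view of \eqref{eq:law}, all that is needed is the density of the quotient $R(T)/Z$.

\begin{proof}[Proof of Theorem \ref{thm:prob}]
If $s=R(t)$, then $\sinh(kt)/k=s\cosh(kt)$ and $R'(t)=\cosh^{-2}(kt)=1+Ks^2$. By \eqref{eq:g}, $R(T)$ therefore has density
\[
\varphi(s)=\frac{\omega_m}{C_K(d,d-m,u)}\,s^{m-1}(1+Ks^2)^{-\frac{d+1}2}\quad\text{for }0<s<R(u),
\]
and $\varphi(s)=0$ otherwise. By \eqref{eq:beta} and independence, the density of $R(T)/Z$ at $r>0$ is
\[
\frac{\omega_{\gamma+1}\omega_{d-q}}{\omega_{d-q+\gamma+1}}\int_0^1z\,\varphi(rz)\,z^\gamma(1-z^2)^{\frac{d-q}2-1}\,\dd z,
\]
which equals $h(r)$ because $m+\gamma=q$. Hence \eqref{eq:law} reads
\begin{equation}\label{eq:cdf}
\PP(\Delta<\delta)=\int_0^{R(\delta)}h(r)\,\dd r,\qquad\delta\in(0,\infty].
\end{equation}
The theorem is the case $\delta=\infty$.
\end{proof}

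\section{The law of the distance}\label{sec:density}

\begin{proof}[Proof of Theorem \ref{thm:density}]
The substitution $r=R(t)$ turns \eqref{eq:cdf} into $\PP(\Delta<\delta)=\int_0^\delta f(t)\,\dd t$. The remaining mass is $\int_{1/k}^\infty h(r)\,\dd r$, which is positive since $h>0$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:scaling}]
By \eqref{eq:law}, $\PP(k\Delta<\delta)=\PP(\tanh(kT)<Z\tanh\delta)$. By \eqref{eq:g}, the density of $kT$ is proportional to $\cosh^{d-m}\sinh^{m-1}$ on $(0,ku)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moments}]
In the integral defining $h$, the term $1+Kr^2z^2$ lies between $\cosh^{-2}(ku)$ and $1$. Thus $f(\delta)$ lies between two positive multiples of $\delta^{m-1}$ on $(0,u]$, and $f(\delta)=O(e^{-2k\delta})$ as $\delta\to\infty$. Consequently $\int_0^\infty\delta^\alpha f(\delta)\,\dd\delta$ is finite if and only if $\alpha>-m$. The atom at $+\infty$ makes an infinite contribution to $\mathbb E[\Delta^\alpha]$ if and only if $\alpha>0$.
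\end{proof}

\section{The limit of vanishing curvature}\label{sec:flat}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Fix $\delta\in(0,\infty)$. By \eqref{eq:law} for $K<0$, and directly by Lemma \ref{lem:euclid} for $K=0$,
\[
\PP(\Delta<\delta)=\int_0^ug_K(t)\,\PP\big(Z>R_K(t)/R_K(\delta)\big)\,\dd t .
\]
As $K\uparrow0$, we have $g_K\to g_0$ uniformly on $(0,u)$ and $R_K(t)/R_K(\delta)\to t/\delta$. The law of $Z$ has no atoms and does not depend on $K$, so the integral converges to its value at $K=0$. This is the weak convergence. The second claim follows because $\PP(\bE\cap\bL\neq\varnothing)\geq\PP(\Delta<\delta)$ for every $\delta$, and $\mathcal L(0)$, being the law of $T/Z$, has no mass at $+\infty$.
\end{proof}

\section{The phase transition}\label{sec:phases}

\begin{proof}[Proof of Theorem \ref{thm:phases}]
By \eqref{eq:key}, the probability in question is
\[
p_d:=\PP\big(X>Y\sinh(kT)\big).
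\]
The law of $X$ does not depend on $d$. Since $Y^2$ is a sum of $d-q$ independent squared standard Gaussian variables, $Y/\sqrt d\to1$ in probability.

(i) If $k\sqrt d\to0$, then $Y\sinh(kT)\leq Y\sinh(ku)\to0$ in probability. As $X>0$ almost surely, $p_d\to1$.

(ii) The density \eqref{eq:g} is increasing on $(0,u)$, so $\PP(T\leq\varepsilon u)\leq\varepsilon$ for every $\varepsilon\in(0,1)$. Together with $\sinh x\geq x$ this gives
\[
p_d\leq\varepsilon+\PP(X>\varepsilon u\,kY).
\]
If $k\sqrt d\to\infty$, then $kY\to\infty$ in probability and the last term tends to $0$. As $\varepsilon$ is arbitrary, $p_d\to0$.

(iii) Let $k^2d\to\kappa$. Uniformly in $t\in(0,u)$, we have $\sinh(kt)/k\to t$ and
\[
\cosh^{d-m}(kt)=\exp\big((d-m)(k^2t^2/2+O(k^4))\big)\to e^{\kappa t^2/2}.
\]
Hence $g_K(t)\to N^{-1}e^{\kappa t^2/2}t^{m-1}$ uniformly, where $N:=\int_0^ue^{\kappa s^2/2}s^{m-1}\,\dd s$. For fixed $t$ we have $Y\sinh(kt)\to\sqrt\kappa\,t$ in probability, and $X$ has no atoms. By bounded convergence,
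\begin{equation}\label{eq:rho}
\begin{split}
p_d&=\int_0^ug_K(t)\,\PP\big(X>Y\sinh(kt)\big)\,\dd t\\
&\longrightarrow\frac1N\int_0^ue^{\kappa t^2/2}t^{m-1}\,\PP(X>\sqrt\kappa\,t)\,\dd t .
\end{split}
\end{equation}
The limit is an average of numbers in $(0,1)$ and so lies in $(0,1)$. By \eqref{eq:chi} it equals
\[
\frac{\omega_{\gamma+1}(2\pi)^{-\frac{\gamma+1}2}}{N}\int_0^u\int_{\sqrt\kappa\,t}^\infty t^{m-1}x^\gamma e^{-\frac12(x^2-\kappa t^2)}\,\dd x\,\dd t .
\]
Substitute $t=urv$ and $x=u\sqrt\kappa\,v$, with Jacobian $u^2\sqrt\kappa\,v$. The domain becomes $\{0<r<1,\ 0<v<1/r\}$, the exponent becomes $-\frac12u^2\kappa v^2(1-r^2)$, and
\[
t^{m-1}x^\gamma\,\dd x\,\dd t=u^{q+1}\kappa^{\frac{\gamma+1}2}r^{m-1}v^q\,\dd v\,\dd r .
\]
Thus the limit in \eqref{eq:rho} is $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Apply Theorem \ref{thm:phases}(ii) with constant $K$.
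\end{proof}

\end{document}
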